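\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\V}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\ct}{\mathcal T}
\newcommand{\pmin}{p_{\min}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[1]{\medskip\noindent{\bf Step #1.}\quad}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Co}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
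\newtheorem{As}[Th]{Assumption}

\title{Sharp Rates for Randomized Phi-Divergence Test Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Puchkin and Ulyanov proved that a phi-divergence statistic computed with random weights approaches the chi-squared law at the rate $(\log n)^4/n$, and conjectured that the logarithms are superfluous. We prove the conjecture and find the optimal dependence on the remaining parameters. For $r$ cells with smallest probability $\pmin$, the Kolmogorov distance is at most $C_\phi(\sqrt r+n^{-1}\log^2(1/\delta))/(n\pmin)$ with probability $1-\delta$ over the weights. Here $n$, $r$, $\pmin$ and $\delta$ are unrestricted, and neither term can be improved. The same bound holds for nearly equal weights. Unlike uniform weights on the sphere, these preserve the local power of the classical test.
\end{abstract}

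\section{Introduction}

This paper concerns the accuracy of the chi-squared approximation for goodness-of-fit statistics computed from weighted observations. Pearson's test shows why weights are useful. Suppose that $n$ independent observations fall into $r\geq2$ cells with positive probabilities $p=(p_1,\dots,p_r)$, and let $N_1,\dots,N_r$ be the cell counts. The test compares $\sum_j(N_j-np_j)^2/(np_j)$ with a quantile of $\chi^2(r-1)$. The error in its level is therefore controlled by the Kolmogorov distance $d_K$, the uniform distance between distribution functions. Because the counts lie on a lattice, this distance can be of order $n^{-1/2}$, as it is for $r=2$.

Puchkin and Ulyanov \cite{PU} proposed to destroy the lattice by giving the observations weights $\theta_1,\dots,\theta_n$ drawn uniformly from the unit sphere. They applied this idea to phi-divergence statistics, which include the Pearson and likelihood ratio statistics. Let $\ct_\phi$ be the weighted statistic, defined in \eqref{eq:T} below, and let $\rho_\phi(\theta)$ be the Kolmogorov distance between its law given $\theta$ and $\chi^2(r-1)$. Their main theorem assumes that $\phi'''$ is $\mathsf L$-Lipschitz near $1$ and imposes three conditions on the sample size, one of which is $n\pmin\geq16r^3+16r^2\log n$. It states that, with probability at least $1-\delta$,
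\begin{equation}\label{eq:PU}
\rho_\phi(\theta)\lesssim\Big(\frac{\phi'''(1)}{\phi''(1)}\Big)^2\frac{r^{3/2}+(\log n)^{3/2}}{n\pmin}+\frac{C_{r-1}\,r\log^2(1/\delta)}{n\pmin}+\frac{\mathsf L\sqrt r(\log n)^4}{\phi''(1)\,n\pmin^3},
\end{equation}
where $C_{r-1}$ is an unspecified function of $r$. They conjectured that the factors $\log n$ can be removed.

We show that, under a weaker assumption on $\phi$ and with no condition on $n$,
\begin{equation}\label{eq:intro}
\rho_\phi(\theta)\leq\frac{C_\phi}{n\pmin}\Big(\sqrt r+\frac{\log^2(1/\delta)}n\Big)
\end{equation}
with probability at least $1-\delta$. In particular, the rate $1/n$ holds outside a set of weights of measure $e^{-\sqrt n}$. For equiprobable cells, the approximation is valid as soon as $n\gg r^{3/2}$, whereas \eqref{eq:PU} requires $n\gtrsim r^4$. Both terms in \eqref{eq:intro} are necessary. We also obtain a refinement whose leading term, $(n\sqrt r)^{-1}\sum_jp_j^{-1}$, is the true order of the error for every fixed $p$ in the case of the likelihood ratio and most other power divergence statistics.

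Uniform weights have a statistical drawback. They have random signs, and against local alternatives the power of the resulting test tends to its level. We prove \eqref{eq:intro} for a family of weights that includes small perturbations of the equal ones. These weights give the same accuracy with no asymptotic loss of power.

Section \ref{sec:related} reviews earlier work. Section \ref{sec:main} defines the statistics and states the results, the main one being Theorem \ref{th:main}. The upper bounds are proved in Section \ref{sec:proofs}. The lower bounds and the power are treated in the appendices.

\subsection*{Notation}

Throughout the paper,
\[
d=r-1,\qquad \pmin=\min_jp_j,\qquad m=n\pmin,\qquad S=\sum_{j=1}^r\frac1{p_j},
\]
so that $r^2\leq S\leq r/\pmin$. We write $|x|$ and $\|x\|_q$ for the Euclidean and $\ell_q$ norms, $\|\cdot\|_{L^q}$ for the norm of a random variable, and $\partial_x$ for the derivative along a vector $x$. The symbol $\chi^2_d$ denotes a chi-squared variable with $d$ degrees of freedom. Unless stated otherwise, $c$, $C$ and the constants hidden in $\lesssim$ are absolute.

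\section{Related work}\label{sec:related}

\subsection{Phi-divergence test statistics}

For the classical Pearson statistic, G\"otze and Ulyanov \cite{GU} obtained the rate $1/n$ when $r\geq6$. For the other power divergence statistics of Cressie and Read \cite{CR}, the Kolmogorov bounds of \cite{UZ,AZU} are weaker, for example $n^{-1+5/(6r-4)}$ when $r\geq9$. The constants in these results depend on $r$ and $p$. Gaunt \cite{Gaunt} proved bounds of order $1/n$ with explicit constants, but for smooth test functions. We know of no earlier improvement of \eqref{eq:PU}.

\subsection{Normal approximation for weighted sums}

Klartag and Sodin \cite{KS} discovered that typical weighted sums of independent variables satisfy a Berry--Esseen bound of order $\log^2(1/\delta)/n$. They also gave an arithmetic condition on the weights that guarantees the rate $1/n$. Our condition \eqref{eq:NL} is modelled on theirs and on the least common denominator of Rudelson and Vershynin \cite{RV}. Ayvazyan and Ulyanov \cite{AU} extended the theorem of \cite{KS} to convex sets in fixed dimension, and this extension is the source of $C_{r-1}$ in \eqref{eq:PU}. Edgeworth corrections were obtained by Bobkov \cite{Bobkov} and, in fixed dimension, by Ayvazyan \cite{Ayv}. Klartag \cite{Kl} recently proved the rate $1/n$ for typical one-dimensional marginals of log-concave measures.

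In growing dimension, Zhilova \cite{Zh} proved sharp bounds of order $n^{-1/2}$ over ellipsoids. The closest result to ours is due to Naumov, Samsonov, Spokoiny and Ulyanov \cite{NSSU}. For centered balls and isotropic sums in dimension $d\geq6$, it gives the bound $Cd/n$, where $C$ depends on the kurtosis of the one-dimensional marginals. In our setting that kurtosis is of order $1/\pmin\geq r$, and only Pearson's statistic has balls as its level sets. Our proof uses none of these theorems.

\section{Randomized phi-divergence test statistics}\label{sec:main}

Let $J_1,\dots,J_n$ be independent cell labels with $\p(J_i=j)=p_j$. For a unit vector $\theta\in\R^n$, put
\begin{equation}\label{eq:T}
X_j^\theta=\sum_{i=1}^n\theta_i\big(\mathbf 1\{J_i=j\}-p_j\big),\qquad
\ct_\phi=\frac{2n}{\phi''(1)}\sum_{j=1}^rp_j\,\phi\Big(1+\frac{X_j^\theta}{\sqrt n\,p_j}\Big).
\end{equation}
If an argument falls outside the domain of $\phi$, we give $\ct_\phi$ an arbitrary value. Equal weights yield the classical statistic. We draw the weights independently of the data, according to
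\begin{equation}\label{eq:weights}
\theta=\frac{\zeta}{|\zeta|},\qquad \zeta_i=\sqrt{1-s^2}+s\gamma_i,\qquad 0<s\leq1,
\end{equation}
where the $\gamma_i$ are independent standard normal variables. For $s=1$, the vector $\theta$ is uniform on the sphere, as in \cite{PU}. For small $s$, the weights are nearly equal.

\begin{As}\label{as:phi}
We have $\phi''(1)>0$, and there are $K\in\{0\}\cup[1,\infty)$ and $a\in\R$ with $a^2\leq K$ such that
\[
\Big|\frac{2\phi(1+u)}{\phi''(1)}-u^2-au^3\Big|\leq Ku^4\qquad\text{whenever }Ku^2\leq1.
\]
\end{As}

The value $K=0$ corresponds to Pearson's function $\phi(1+u)=u^2/2$. The assumption in \cite{PU} is that $\phi(1)=\phi'(1)=0$, $\phi''(1)>0$, and $\phi'''$ is $\mathsf L$-Lipschitz on $[1-\Delta,1+\Delta]$. By Taylor's formula, it implies Assumption \ref{as:phi} with $a=\phi'''(1)/(3\phi''(1))$ and $K=\max\{1,a^2,\mathsf L/(12\phi''(1)),\Delta^{-2}\}$.

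\begin{Th}\label{th:main}
There is an absolute constant $C_0$ with the following property. Let Assumption \ref{as:phi} hold, and let $\theta$ be given by \eqref{eq:weights} with $s=1$ or, more generally, with $s^2\geq\min\{1,C_0m^{-1}\log m\}$. Then, for every $\delta\in(0,1)$, with probability at least $1-\delta$,
\begin{equation}\label{eq:main1}
\rho_\phi(\theta)\lesssim\frac1{n\pmin}\Big(1+K\sqrt r+\frac{\log^2(1/\delta)}n\Big).
\end{equation}
If $n\pmin\geq K\sqrt r$, then on the same event
\begin{equation}\label{eq:main2}
\rho_\phi(\theta)\lesssim\frac{1+K\sqrt r}{rn}\sum_{j=1}^r\frac1{p_j}+\frac1{(n\pmin)^2}+\frac{\log^2(1/\delta)}{n^2\pmin}.
\end{equation}
\end{Th}

The power divergence $\phi_\lambda$, $\lambda\in\R$, is determined by $\phi_\lambda(1)=\phi_\lambda'(1)=0$ and $\phi_\lambda''(u)=u^{\lambda-1}$. Pearson's statistic corresponds to $\lambda=1$ and the likelihood ratio statistic to $\lambda=0$. Since $|\phi_\lambda^{(4)}(1+u)|\lesssim1+\lambda^2$ for $|u|\leq1/(2+|\lambda|)$, we may take $K=C(1+\lambda^2)$. This gives the following corollary.

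\begin{Co}\label{co:power}
For the weights of Theorem \ref{th:main}, with probability at least $1-e^{-\sqrt n}$,
\[
\rho_{\phi_\lambda}(\theta)\lesssim\frac{(1+\lambda^2)\sqrt r}{n\pmin},\qquad\text{and, for Pearson's statistic,}\qquad\rho_{\phi_1}(\theta)\lesssim\frac1{n\pmin}.
\]
\end{Co}

We turn to lower bounds. Given $r$ and $\pmin\leq1/r$, let $p^*=(\pmin,\dots,\pmin,1-(r-1)\pmin)$.

\begin{Prop}\label{prop:lower}
Let $\theta$ be uniform on the sphere.
\begin{itemize}
\item[(a)] Let $p=p^*$ and $\phi(1+u)=(u^2+Ku^4)/2$ with $K\geq1$. For all $n$ and $\delta$, with probability at least $1-\delta$,
\[
\rho_\phi(\theta)\geq c\min\Big\{1,\frac{K\sqrt r}{n\pmin}\Big\}-\frac C{n\pmin}\Big(1+\frac{\log^2(1/\delta)}n\Big).
\]
\end{itemize}
In the next two parts, $p$ and $\phi$ are fixed, $n\to\infty$, and
\begin{equation}\label{eq:fourth}
2\phi(1+u)/\phi''(1)=u^2+au^3+bu^4+o(u^4),\qquad u\to0.
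\end{equation}
\begin{itemize}
\item[(b)] For every $p$, we have $\rho_\phi(\theta)\geq c|b|S/(n\sqrt r)$ with probability tending to one.
\item[(c)] Let $p=p^*$ with $\pmin\leq1/(4r)$. If $\sqrt n\ll\log(1/\delta_n)\ll n$, then for large $n$ the inequality $\rho_\phi(\theta)\geq c\log^2(1/\delta_n)/(n^2\pmin)$ holds with probability greater than $\delta_n$. Moreover, $\rho_{\phi_1}(\theta)\geq c/(n\pmin)$ with probability tending to one.
\end{itemize}
\end{Prop}

\begin{Rem}
Parts (a) and (c) show that each of the three terms in \eqref{eq:main1} is needed, and (a) does so for finite $n$ and growing $r$. For $\phi_\lambda$ we have $b=(\lambda-1)(\lambda-2)/12$. Hence, by (b), the leading term of \eqref{eq:main2} has the correct order for \emph{every} $p$ when $\lambda\notin\{1,2\}$. For $\lambda\in\{1,2\}$ we do not claim optimality for each individual $p$.
\end{Rem}

The next statement explains the role of $s$.

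\begin{Prop}\label{prop:power}
Fix $p$ and a function $\phi$ satisfying Assumption \ref{as:phi}. Suppose that the true cell probabilities are $p_j+h_j/\sqrt n$, where $\sum_jh_j=0$, and that $s=s_n\to s_*\in[0,1]$. Then $\ct_\phi$ converges in law to the noncentral chi-squared distribution with $r-1$ degrees of freedom and noncentrality $(1-s_*^2)\sum_jh_j^2/p_j$.
\end{Prop}

Thus the test with $s=1$ has no local power. The choice $s^2=C_0m^{-1}\log m$ gives both the bound \eqref{eq:main1} and the limiting power of the classical test.

Theorem \ref{th:main} follows from a bound for deterministic weights.

\begin{Th}\label{th:det}
Let Assumption \ref{as:phi} hold with $m\geq K\sqrt r$, and let $c_0\in(0,1]$. Suppose that a unit vector $\theta$ satisfies
\begin{equation}\label{eq:NL}
\sum_{i=1}^n\sin^2(u\theta_i)\geq c_0\min\{u^2,\Lambda\}\qquad\text{for all }|u|\leq n^8,
\end{equation}
where $\pmin\Lambda\geq10^4c_0^{-1}\log m$. Then $\rho_\phi(\theta)\leq C(c_0)\,\cE$, where
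\[
\cE=\frac Sr\|\theta\|_4^4+\frac{KS}{n\sqrt r}+\frac{\sqrt KS}{\sqrt{nr}}\|\theta\|_3^3+\frac1{\pmin}\sum_{i:\,\theta_i^2>\pmin}\theta_i^4+\frac1{m^2}.
\]
\end{Th}

The proof rests on one observation. If we know which observations fall into a given pair of cells, their split between the two cells is a one-dimensional weighted Bernoulli sum. Condition \eqref{eq:NL} makes this sum smooth once a negligible Gaussian noise is added. Disjoint pairs are conditionally independent, so each derivative of the test function gains a factor $r^{-1/2}$. We then apply Lindeberg's replacement method twice, in the manner of Bergstr\"om \cite{Berg}. The remaining third-order term is an explicit Gaussian integral, and it is small by symmetry.

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:det}}

In this subsection $\theta$ is fixed and constants may depend on $c_0$. Since $\rho_\phi\leq1$, we may assume that $\cE\leq\epsilon_0$ for a small $\epsilon_0=\epsilon_0(c_0)$. Then $m$ is large, $\|\theta\|_4^4\leq\epsilon_0$, and $\Lambda\geq(\log m)/\pmin$. We call an index $i$ \emph{light} if $\theta_i^2\leq\pmin$, and \emph{heavy} otherwise.

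\step1 We standardize the data and pass to a smooth statistic. Let $\sqrt p=(\sqrt{p_1},\dots,\sqrt{p_r})$, let $\V\subset\R^r$ be its orthogonal complement, and put
\[
w_j=\frac{e_j}{\sqrt{p_j}}-\sqrt p\in\V,\qquad W_i=w_{J_i},\qquad Z=\sum_{i=1}^n\theta_iW_i .
\]
Then $Z_j=X_j^\theta/\sqrt{p_j}$. Let $W,W',W''$ denote independent copies of $W_1$, and let $G$ be an independent standard Gaussian vector in $\V$. The vectors $W$ and $G$ are centered and have the same covariance. The $j$-th coordinate $W^{(j)}$ of $W$ is bounded by $p_j^{-1/2}$ and has variance at most one. Also $\|w_j\|_1\leq p_j^{-1/2}+\sqrt r$. Therefore
\begin{equation}\label{eq:mom}
\E\|W\|_1^2\lesssim r,\quad\E\|W\|_1^3\lesssim\sqrt{rS},\quad\E\|W\|_1^4\lesssim S,\quad\E|W^{(j)}|^3\leq p_j^{-1/2}.
\end{equation}
Separating light and heavy indices, we get $\E Z_j^4\leq3+\|\theta\|_4^4/p_j\leq5$. The same bound holds for any subsum of $Z$.

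Set $\beta_j=\sqrt{K/(np_j)}$ and $B^2=\sum_j\beta_j^2=KS/n$. By assumption, $\beta_j^2\leq r^{-1/2}$. Fix a smooth even function $\omega$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$, and a small absolute constant $c_1\in(0,1)$. For $|\alpha|,|\alpha'|\leq1$, define
\[
\psi_j(x)=x^2+\big(\alpha\beta_jx^3+\alpha'\beta_j^2x^4\big)\,\omega(\beta_jx/c_1),\qquad T(z)=\sum_{j=1}^r\psi_j(z_j).
\]
If $c_1$ is small enough, then
\begin{equation}\label{eq:psi}
\psi_j(0)=\psi_j'(0)=0,\qquad1\leq\psi_j''\leq3,\qquad|\psi_j^{(k)}|\lesssim\beta_j^{k-2}\quad(3\leq k\leq7).
\end{equation}
On the event $\max_j\beta_j|Z_j|\leq c_1$, Assumption \ref{as:phi} places $\ct_\phi$ between the two values of $T(Z)$ that correspond to $\alpha=a/\sqrt K$ and $\alpha'=\pm1$. (If $K=0$, both are equal to $|Z|^2$.) By Markov's inequality, this event fails with probability at most $C\sum_j\beta_j^4\leq CB^2/\sqrt r\leq C\cE$. It is therefore enough to show that
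\begin{equation}\label{eq:goal}
d_K\big(T(Z),\chi^2_d\big)\lesssim\cE .
\end{equation}

Fix a smooth nonincreasing function $H:\R\to[0,1]$ whose derivative has compact support, and let $h=H\circ T$. No constant below depends on $H$. We use the differential operators
\[
\cL=\E\,\partial_W^2,\qquad\cA=\E\,\partial_W^3 .
\]
The first of them is the Laplacian of $\V$.

\step2 We begin with the Gaussian case.

\begin{Lem}\label{lem:gauss}
If $1/2\leq\sigma^2\leq2$, then
\[
\big|\E h(\sigma G)-\E H(\sigma^2\chi_d^2)\big|\lesssim\frac{KS}{n\sqrt r},\qquad\big|\E\cA h(\sigma G)\big|\lesssim\frac{\sqrt KS}{\sqrt{nr}} .
\]
\end{Lem}

\begin{proof}
The function $\sigma^{-2}T(\sigma z)$ has the same form as $T$, with $\sigma\beta_j$ in place of $\beta_j$. The argument below does not use the upper bound on $\beta_j$, so we may take $\sigma=1$. Write $T=|z|^2+\alpha U_3+\alpha'U_4$, where $U_3$ is odd and $U_4$ is even. Gaussian integration by parts gives $\E\cA h(G)=\E[h(G)Q(G)]$, where, for $z\in\V$,
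\[
Q(z)=\E\big[\langle W,z\rangle^3-3|W|^2\langle W,z\rangle\big]=\sum_j\frac{z_j^3-3z_j}{\sqrt{p_j}} .
\]
As a function of $\alpha$, the expectation $\E h(G)$ is even, and $\E[h(G)Q(G)]$ vanishes at $\alpha=0$. By differentiating in $\alpha$ and $\alpha'$, we see that it suffices to prove, uniformly in these parameters,
\begin{equation}\label{eq:three}
|\E H'(T)U_4|\lesssim\frac{B^2}{\sqrt r},\qquad|\E H''(T)U_3^2|\lesssim\frac{B^2}r,\qquad|\E H'(T)U_3Q|\lesssim\frac{B\sqrt S}{\sqrt r}.
\end{equation}
Here all functions are evaluated at $G$.

Let $\cD=\langle z,\nabla\rangle$. We have $\cD T\geq|z|^2$ and $|\cD^kT|\lesssim|z|^2$ for $k\leq3$. Define
\[
\cR F=(|z|^2-d)\frac F{\cD T}-\cD\Big(\frac F{\cD T}\Big).
\]
Since $H'(T)=\cD(H(T))/\cD T$, integration by parts along rays gives $\E H'(T)F=\E H(T)\cR F$. Applying this twice gives $\E H''(T)F=\E H(T)\cR^2F$. There are no boundary terms for the functions in \eqref{eq:three}, because the quotients by $\cD T$ are bounded near the origin. Put $\Xi=\sqrt r+\big||z|^2-d\big|$. Since $\cD|z|^2=2|z|^2\lesssim\Xi^2$,
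\begin{equation}\label{eq:R}
|\cR F|\lesssim\frac{\Xi|F|+|\cD F|}{|z|^2},\qquad|\cR^2F|\lesssim\frac{\Xi^2\big(|F|+|\cD F|+|\cD^2F|\big)}{|z|^4}.
\end{equation}

Let $k\leq2$. The functions $\cD^kU_3$ and $\cD^kQ$ are odd, and
\[
|\nabla\cD^kU_3|^2+|\cD^kU_4|\lesssim\sum_j\beta_j^2z_j^4,\qquad|\nabla\cD^kQ|^2\lesssim\sum_j\frac{1+z_j^4}{p_j}.
\]
The Gaussian Poincar\'e inequality $\|F-\E F\|_{L^8}\lesssim\||\nabla F|\|_{L^8}$ (see \cite{Pisier}) and Minkowski's inequality yield
\[
\|\cD^kU_3\|_{L^8}\lesssim B,\qquad\|\cD^kU_4\|_{L^8}\lesssim B^2,\qquad\|\cD^kQ\|_{L^8}\lesssim\sqrt S .
\]
It follows that
\[
\big\||G|^{-2}\cD^kU_3\big\|_{L^4}\lesssim B/r,\qquad\big\||G|^{-2}\cD^kU_4\big\|_{L^4}\lesssim B^2/r .
\]
For $r\geq40$, this uses $\||G|^{-2}\|_{L^8}\lesssim1/r$. For $r<40$, it follows instead from the pointwise bounds $|\cD^kU_3|\lesssim B|z|^3$ and $|\cD^kU_4|\lesssim B^2|z|^4$. Finally, $\|\Xi\|_{L^4}\lesssim\sqrt r$. Now \eqref{eq:three} follows from \eqref{eq:R} and H\"older's inequality.
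\end{proof}

\step3 Put $\varepsilon=m^{-7}$. We shall work with $Z+\varepsilon G$ and replace its summands by Gaussian ones. Call a random vector \emph{admissible} if it has the form
\[
Y=\sum_{i\in A}\theta_iW_i+\sigma G,\qquad\varepsilon^2+\sum_{i\in A'}\theta_i^2\leq\sigma^2\leq2,
\]
where $A$ and $A'$ are disjoint sets of light indices that together omit at most two light indices. The summands of each coordinate of $Y$, apart from the Gaussian one, are bounded by one. By Bernstein's inequality, the coordinates therefore have bounded moments of every fixed order. Moreover,
\begin{equation}\label{eq:NL2}
\sigma^2u^2+\sum_{i\in A}\sin^2(u\theta_i)\geq\frac{c_0}2\min\{u^2,\Lambda\},\qquad|u|\leq n^8 .
\end{equation}
Indeed, the bound $\cE\leq\epsilon_0$ shows that there are at most $\epsilon_0/\pmin$ heavy indices and that their squared weights sum to at most $\epsilon_0$. So they contribute at most $\epsilon_0\min\{u^2,\Lambda\}$ to \eqref{eq:NL}. Two further indices contribute at most $2\min\{\sqrt{\epsilon_0}u^2,1\}$, and $\Lambda$ is large.

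\begin{Lem}\label{lem:pairs}
Let $Y$ be admissible. Let $\{j_\nu,k_\nu\}$, $1\leq\nu\leq N$, be pairs of distinct cells such that no cell occurs in more than seven pairs. Let $v_\nu$ be the unit vector in the direction of $w_{j_\nu}-w_{k_\nu}$. Then, on a suitable probability space with a sub-$\sigma$-field $\cF$,
\[
Y=Y_0+\sum_{\nu=1}^NV_\nu v_\nu ,
\]
where $Y_0$ is $\cF$-measurable and the $V_\nu$ are conditionally independent given $\cF$. Their conditional densities $q_\nu$ are smooth, and $\Gamma_\nu=\int|q_\nu'|$ satisfies $\E\Gamma_\nu^{28}\lesssim1$.
\end{Lem}

\begin{proof}
The vector $v_\nu$ is supported on $\{j_\nu,k_\nu\}$, so $\sum_\nu\langle v_\nu,z\rangle^2\leq7|z|^2$. Hence we can write $\sigma G=G_0+7^{-1/2}\sigma\sum_\nu g_\nu v_\nu$, where the $g_\nu$ are independent standard normal variables and $G_0$ is an independent Gaussian vector. Independently for each $i\in A$, assign $i$ to at most one pair, choosing each pair that contains $J_i$ with probability $1/7$. Let $A_\nu$ be the set of indices assigned to the pair $\nu$. Let $\cF$ be generated by $G_0$, the sets $A_\nu$, and the labels of the unassigned indices.

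Fix $\nu$ and drop it from $j_\nu,k_\nu,q_\nu$. Put $\pi=p_j/(p_j+p_k)$ and $\bar p=p_jp_k/(p_j+p_k)$. Then $\bar p\geq\pmin/2$ and $|w_j-w_k|=\bar p^{-1/2}$. The set $A_\nu$ contains each $i\in A$ independently with probability $(p_j+p_k)/7$. Given $\cF$, the labels of all assigned indices are independent, and those in $A_\nu$ equal $j$ with probability $\pi$. The decomposition therefore holds with
\[
V_\nu=\bar p^{-1/2}\sum_{i\in A_\nu}\theta_i\big(\mathbf 1\{J_i=j\}-\pi\big)+7^{-1/2}\sigma g_\nu .
\]
This variable has conditional mean zero and conditional variance $\tau=\sigma^2/7+\sum_{i\in A_\nu}\theta_i^2/(p_j+p_k)$. The latter is a sum of independent terms in $[0,1]$ and has mean at most one, so $\|\tau\|_{L^{28}}\lesssim1$.

Since $q\geq0$, Taylor's formula gives $(q')^2\leq2q\sup|q''|$. Bound $\int\sqrt q$ by the Cauchy--Schwarz inequality with weight $1+x^2$, and bound $\sup|q''|$ by Fourier inversion. This gives
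\begin{equation}\label{eq:Gamma}
\Gamma_\nu^2\leq(1+\tau)\int\xi^2|\hat q(\xi)|\dd\xi ,
\end{equation}
where $\hat q$ is the conditional characteristic function of $V_\nu$. With $u=\xi/(2\sqrt{\bar p})$,
\[
|\hat q(\xi)|^2=e^{-\sigma^2\xi^2/7}\prod_{i\in A_\nu}\big(1-4\pi(1-\pi)\sin^2(u\theta_i)\big).
\]
If $|\xi|\leq m^8$, then $|u|\leq n^8$. Averaging over $A_\nu$ and using \eqref{eq:NL2}, we obtain
\[
\E|\hat q(\xi)|^2\leq\exp\Big\{-\frac{4\bar p}7\Big(\sigma^2u^2+\sum_{i\in A}\sin^2(u\theta_i)\Big)\Big\}\leq\exp\Big\{-\frac{c_0}{14}\min\{\xi^2,\pmin\Lambda\}\Big\}.
\]
Since $|\hat q|\leq1$, the assumption on $\Lambda$ gives $\|\hat q(\xi)\|_{L^{28}}\leq e^{-c_0\xi^2/392}+m^{-24}$ in this range. For $|\xi|>m^8$, we use $|\hat q(\xi)|\leq\exp(-m^{-14}\xi^2/14)$. By Minkowski's inequality, the integral in \eqref{eq:Gamma} has bounded $L^{28}$ norm. The Cauchy--Schwarz inequality completes the proof.
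\end{proof}

\step4 We now bound the derivatives of $f(y)=\E h(y+Y)$, $y\in\V$, for admissible $Y$. Set
\[
t_{1,j}=1+|y_j|,\qquad t_{2,j}=1,\qquad t_{l,j}=\beta_j^{l-2}\quad(l\geq3).
\]

\begin{Lem}\label{lem:der}
Let $1\leq k\leq7$ and $x_1,\dots,x_k\in\{w_1,\dots,w_r\}$. Then
\begin{equation}\label{eq:der}
|\partial_{x_1}\cdots\partial_{x_k}f(y)|\lesssim\sum_{\cP}\prod_{I\in\cP}\Big(\frac1{\sqrt r}\sum_{j=1}^rt_{|I|,j}\prod_{\mu\in I}|x_{\mu,j}|\Big),
\end{equation}
where $\cP$ runs over the partitions of $\{1,\dots,k\}$.
\end{Lem}

\begin{proof}
{\bfseries\itshape Case 1: $r<40$.} Take any $k$ vectors $v_\nu$ as in Lemma \ref{lem:pairs}. Integrating by parts once in each $V_\nu$, we get $|\partial_{v_1}\cdots\partial_{v_k}f|\leq\E\prod_\nu\Gamma_\nu\lesssim1$. Furthermore,
\[
w_j=\sum_lp_l(w_j-w_l),\qquad\sum_lp_l\|w_j-w_l\|_1=\|w_j\|_1 .
\]
Hence the left side of \eqref{eq:der} is at most $C\prod_\mu\|x_\mu\|_1$. As $r$ is bounded, the partition into singletons already gives this bound.

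\smallskip\noindent{\bfseries\itshape Case 2: $r\geq40$.} By Fa\`a di Bruno's formula, the derivative equals
\[
\sum_{\cP}\ \sum_{(j_I)_{I\in\cP}}\E\Big[H^{(|\cP|)}\big(T(y+Y)\big)\prod_{I\in\cP}\psi_{j_I}^{(|I|)}(y_{j_I}+Y_{j_I})\Big]\prod_{I\in\cP}\prod_{\mu\in I}x_{\mu,j_I}.
\]
Fix one term and let $l=|\cP|$. Apply Lemma \ref{lem:pairs} to $N=\lfloor(r-7)/2\rfloor\geq16$ disjoint pairs that avoid the cells $j_I$. The product inside the expectation is $\cF$-measurable. By \eqref{eq:psi}, its $L^2$ norm is at most $C\prod_It_{|I|,j_I}$. So it suffices to show that
\begin{equation}\label{eq:cond}
\big\|\E\big[H^{(l)}(T(y+Y))\,\big|\,\cF\big]\big\|_{L^2}\lesssim r^{-l/2}.
\end{equation}

The $v_\nu$ are unit vectors with disjoint supports. Hence, given $\cF$, the variable $T(y+Y)$ is a constant plus $\sum_\nu\Psi_\nu(V_\nu)$, where $\Psi_\nu''\geq1$. Let $\varphi_\nu$ be the conditional characteristic function of $\Psi_\nu(V_\nu)$. Van der Corput's lemma \cite[Chapter VIII]{Stein} bounds the integral of $e^{it\Psi_\nu}$ over any interval by $8|t|^{-1/2}$. Integration by parts then gives $|\varphi_\nu(t)|\leq8\Gamma_\nu|t|^{-1/2}$, which is at most $1/2$ for $|t|\geq t_\nu:=256\Gamma_\nu^2$.

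For smaller $t$ we use Cram\'er's argument. Every characteristic function satisfies $1-|\varphi(2t)|^2\leq4(1-|\varphi(t)|^2)$. Doubling $|t|$ until it enters $[t_\nu,2t_\nu)$, we find $1-|\varphi_\nu(t)|^2\geq3t^2/(16t_\nu^2)$ for $|t|<t_\nu$. The two ranges together give $|\varphi_\nu(t)|^4\leq(1+ct^2/\Gamma_\nu^4)^{-1}$ for all $t$. By the AM--GM and Bernoulli inequalities,
\[
\prod_\nu|\varphi_\nu(t)|\leq\frac1N\sum_\nu|\varphi_\nu(t)|^N\leq\frac1N\sum_\nu\Big(1+\frac{cNt^2}{16\Gamma_\nu^4}\Big)^{-4}.
\]
Since $\int|H'|\leq1$, the Fourier transform of $H^{(l)}$ is bounded by $|t|^{l-1}$. The conditional expectation in \eqref{eq:cond} is therefore at most
\[
\int|t|^{l-1}\prod_\nu|\varphi_\nu(t)|\dd t\lesssim r^{-l/2}\,\frac1N\sum_\nu\Gamma_\nu^{2l}
\]
in absolute value. As $l\leq7$, Lemma \ref{lem:pairs} gives \eqref{eq:cond}.
\end{proof}

\begin{Lem}\label{lem:ops}
Let $M=\sqrt{S/r}+\sqrt KS/\sqrt{nr}$. With suprema taken over $y\in\V$, $\|y\|_\infty\leq1$,
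\[
\E\sup|\partial_W^4f|\lesssim\frac Sr,\qquad\sup|\cL^2f|\lesssim r,\qquad\E\sup|\partial_W^3\partial_{W'}^3f|\lesssim M^2,\qquad\sup|\cA\cL^2f|\lesssim rM .
\]
\end{Lem}

\begin{proof}
For $k\geq4$, every partition contributes at most $Cr^{-1}\prod_\mu\|x_\mu\|_1$ to \eqref{eq:der}. This is clear if there are at least two blocks. For a single block, it follows from $\beta_j^{k-2}\leq r^{-1/2}$. Since $\cL^2=\E\,\partial_{W'}^2\partial_{W''}^2$, the first two bounds follow from \eqref{eq:mom}.

In the last two bounds, the directions are three copies of $W$, followed by either $W',W',W'$ or $W',W',W'',W''$. Consider first the partitions in which no block joins a copy of $W$ to one of the other directions. Their sum factorizes into two independent factors. The partitions of the three copies of $W$ contribute, in expectation, at most a constant times
\[
r^{-1}\E\|W\|_1^3+r^{-1/2}\sum_j\beta_j\E|W^{(j)}|^3\lesssim M .
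\]
The other factor contributes at most $CM$ in the first case and $Cr$ in the second.

Now suppose that a block contains both $W$ and, say, $W'$. Then one product $\|W\|_1\|W'\|_1$ in the general bound may be replaced by $P=\sum_j|W^{(j)}W'^{(j)}|$. (A similar gain is used for quadratic forms in \cite{NSSU}.) If $W=w_j$ and $W'=w_l$, then $P\leq\mathbf 1\{j=l\}/p_j+3$. Hence
\[
\E\big[P\,\|W\|_1^2\|W'\|_1^k\big]\leq4\,\E\|W\|_1^{2+k},\qquad k=1,2 .
\]
By \eqref{eq:mom}, such a partition contributes at most $CS/r\leq CM^2$ in the first case. In the second, it contributes at most $Cr^{-1}\sqrt{rS}\cdot r\leq CrM$.
\end{proof}

\step5 We replace the heavy summands $\theta_iW_i$ of $Z+\varepsilon G$, one at a time, by independent copies of $\theta_iG$. We use the following consequence of the heat equation, valid for smooth $g$ with bounded derivatives:
\begin{equation}\label{eq:heat}
\E g(\theta_iG)=g(0)+\frac{\theta_i^2}2\cL g(0)+\frac{\theta_i^4}4\int_0^1(1-v)\,\E\cL^2g(\sqrt v\,\theta_iG)\dd v .
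\end{equation}
When the heavy index $i$ is replaced, the other terms sum to $y+Y$. Here $Y$ is admissible, and $y$ is the sum of the heavy terms still to be replaced, so that $\E y_j^4\leq5$. Put $g(z)=\E h(z+y+Y)$. By H\"older's inequality, averaging \eqref{eq:der} over $y$ costs only a constant when $k\leq4$. An admissible vector plus an independent copy of $\sqrt v\,\theta_iG$ is again admissible here. So, as in Lemma \ref{lem:ops}, the last term of \eqref{eq:heat} is $O(r\theta_i^4)$.

Fix $x\in\{w_1,\dots,w_r\}$ and put $t=|\theta_i|\,\|x\|_1$. Lemma \ref{lem:der} gives $|\theta_i^k\partial_x^kg(0)|\lesssim t^k/\sqrt r$ for $k=1,2$. For $0\leq v\leq1$, it also gives
\[
|\theta_i^3\partial_x^3g(v\theta_ix)|\lesssim t^3\Big(\frac{(1+t)^3}{r^{3/2}}+\frac{1+t}r\Big)+\frac{|\theta_i|^3}{\sqrt r}\sum_j\beta_j|x_j|^3 .
\]
We claim that
\[
\Big|g(\theta_ix)-g(0)-\theta_i\partial_xg(0)-\frac{\theta_i^2}2\partial_x^2g(0)\Big|\lesssim\frac{t^3+t^4}r+\frac{|\theta_i|^3}{\sqrt r}\sum_j\beta_j|x_j|^3 .
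\]
For $t\leq r^{1/4}$, this is Taylor's formula. For $t>r^{1/4}$, we bound the four terms separately and get $C(1+t^2/\sqrt r)\lesssim t^4/r$.

Average over $x=W$, use \eqref{eq:mom}, and compare with \eqref{eq:heat}. Since $i$ is heavy, $|\theta_i|^3\sqrt{S/r}\leq\theta_i^4/\pmin$. Also $r\leq S/r\leq1/\pmin$. Thus
\[
|\E g(\theta_iW)-\E g(\theta_iG)|\lesssim\frac{\theta_i^4}{\pmin}+\frac{\sqrt KS}{\sqrt{nr}}|\theta_i|^3 .
\]
All the heavy replacements together change $\E h(Z+\varepsilon G)$ by $O(\cE)$.

\step6 Next we replace the light summands. For a light index $i$, we have $\|\theta_iW\|_\infty\leq1$. Let $Y_i$ be the sum of all other terms at the moment when $i$ is replaced; it is admissible. Apply Taylor's formula with a fourth-order remainder, \eqref{eq:heat}, and the first two bounds of Lemma \ref{lem:ops}. With $\sigma^2=1+\varepsilon^2$, we obtain
\begin{equation}\label{eq:first}
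\E h(Z+\varepsilon G)-\E h(\sigma G)=\frac16\sum_{i\text{ light}}\theta_i^3\,\E\cA h(Y_i)+O(\cE).
\end{equation}

To estimate $\E\cA h(Y_i)$, we replace the remaining non-Gaussian terms of $Y_i$ in turn. When the index $l$ is replaced, the sum of the other terms omits only $i$ and $l$, so it is admissible. Apply Taylor's formula with a third-order remainder, \eqref{eq:heat}, and the last two bounds of Lemma \ref{lem:ops}. They show that the expectation changes by $O(|\theta_l|^3M^2+\theta_l^4rM)$. The procedure ends at $(\sigma^2-\theta_i^2)^{1/2}G$, to which Lemma \ref{lem:gauss} applies. Therefore the sum in \eqref{eq:first} is at most a constant times
\[
\frac{\sqrt KS}{\sqrt{nr}}\|\theta\|_3^3+\big(M\|\theta\|_3^3\big)^2+M\|\theta\|_3^3\cdot r\|\theta\|_4^4 .
\]
By the Cauchy--Schwarz inequality, $\|\theta\|_3^6\leq\|\theta\|_4^4$, so $M\|\theta\|_3^3\leq2\sqrt\cE$. Also $r\|\theta\|_4^4\leq\cE$. Thus the right side of \eqref{eq:first} is $O(\cE)$. We now apply the first bound of Lemma \ref{lem:gauss} and let $H$ tend to the indicator of a half-line. This gives
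\begin{equation}\label{eq:noisy}
d_K\big(\sigma^{-2}T(Z+\varepsilon G),\chi_d^2\big)\lesssim\cE .
\end{equation}

\step7 It remains to remove the noise. We have $\E|Z|^2=d$ and $\operatorname{Var}|Z|^2\leq2d+S\|\theta\|_4^4\lesssim r$. Hence
\[
|Z+\varepsilon G|^2-\sigma^2|Z|^2=2\varepsilon\langle Z,G\rangle+\varepsilon^2\big(|G|^2-|Z|^2\big)
\]
has $L^1$ norm $O(\varepsilon\sqrt r)$. The function $R(z)=T(z)-|z|^2$ vanishes if $K=0$. If $K\geq1$, then $\sqrt r\leq m$, and \eqref{eq:psi} gives $|\nabla R(z)|\leq|z|$ and $|R(z)|\leq|z|^2/2$. So $\E|R(Z+\varepsilon G)-\sigma^2R(Z)|\lesssim\varepsilon r\leq\varepsilon m\sqrt r$. In both cases, Markov's inequality gives
\[
\p\big(|\sigma^{-2}T(Z+\varepsilon G)-T(Z)|>\sqrt r\,m^{-4}\big)\lesssim m^{-2}.
\]
For every $d\geq1$, the variable $\chi_d^2$ lies in a given interval of length $v\sqrt r$ with probability at most $C\sqrt v$. Taking $v=m^{-4}$, we deduce \eqref{eq:goal} from \eqref{eq:noisy}. \qed

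\subsection{Proof of Theorem \ref{th:main}}

The bound \eqref{eq:main1} is trivial if $m<\max\{1,K\sqrt r\}$. Otherwise it follows from \eqref{eq:main2} and $S\leq r/\pmin$. So we prove \eqref{eq:main2}. We may assume that $m$ exceeds a large absolute constant and that $\log(1/\delta)\leq c'n$ for a small absolute constant $c'$, since otherwise there is nothing to prove. In particular, $s^2m\geq C_0\log m$ and $s\geq n^{-1/2}$.

\step1 We show that, with probability at least $1-Ce^{-cn}$, condition \eqref{eq:NL} holds with $\Lambda=s^2n$ and an absolute constant $c_0$. By Gaussian concentration, $n/2\leq|\zeta|^2\leq2n$ with such a probability.

Call $i$ \emph{moderate} if $1/2\leq|\zeta_i|\leq3/2$. Uniformly in $s$, this has probability at least some absolute constant $8c_2>0$. For $v\geq1$, the variable $v\zeta_i$ is normal with standard deviation at least $s$. Its reduction modulo $\pi$ therefore has density at most $(2\pi)^{-1/2}s^{-1}+\pi^{-1}\leq1/s$. Consequently, with probability at least $4c_2$, the index $i$ is moderate and $\operatorname{dist}(v\zeta_i,\pi\mathbb Z)>2c_2s$. By Hoeffding's inequality, there are at least $2c_2n$ such indices, except with probability $e^{-cn}$.

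Take a union bound over a $(c_2s/2)$-net of $[1,2n^8]$, which has $O(n^9)$ points. Then, for every $v\in[1,2n^8]$, at least $2c_2n$ moderate indices satisfy $\operatorname{dist}(v\zeta_i,\pi\mathbb Z)\geq c_2s$. For $|v|\leq1$, every moderate index satisfies $\sin^2(v\zeta_i)\geq v^2/\pi^2$. Hence
\[
\sum_i\sin^2(v\zeta_i)\gtrsim n\min\{v^2,s^2\},\qquad|v|\leq2n^8 .
\]
Substituting $v=u/|\zeta|$ proves \eqref{eq:NL}. With $C_0=10^4/c_0$, Theorem \ref{th:det} applies. If $c'$ is small and $n$ is large, the exceptional probability is at most $\delta/2$.

\step2 We bound $\cE$. Let $\ell=\log(2/\delta)$. The set $\{x:\|x\|_6^6\leq30n\}$ has Gaussian measure at least $1/2$. By the Gaussian isoperimetric inequality \cite{Ledoux}, $\gamma$ is within Euclidean distance $\sqrt{2\ell}$ of this set with probability at least $1-\delta/2$. On this event and the event of Step 1,
\[
\theta=\theta'+\theta'',\qquad\|\theta'\|_6^6\lesssim n^{-2},\qquad|\theta''|^2\lesssim\ell/n .
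\]
If $\theta_i^2>\pmin$, then $\theta_i^4\lesssim(\theta_i')^6/\pmin+(\theta_i'')^4$. Therefore
\[
\|\theta\|_4^4\lesssim\frac1n+\frac{\ell^2}{n^2},\qquad\|\theta\|_3^3\lesssim\frac1{\sqrt n}+\frac{\ell^{3/2}}{n^{3/2}},\qquad\sum_{\theta_i^2>\pmin}\theta_i^4\lesssim\frac1{nm}+\frac{\ell^2}{n^2}.
\]
Since $\sqrt K\leq K$ and $S/r\leq1/\pmin$, we get
\[
\cE\lesssim\frac{(1+K\sqrt r)S}{rn}+\frac1{m^2}+\frac{\ell^2}{n^2\pmin}+\frac S{rn^2}\sqrt{Kr}\,\ell^{3/2}.
\]
By Young's inequality and $n\geq rm\geq Kr^{3/2}$, we have $\sqrt{Kr}\,\ell^{3/2}\leq\ell^2+K^2r^2\leq\ell^2+K\sqrt r\,n$. So the last term is absorbed by the others. Finally, $\ell^2\lesssim1+\log^2(1/\delta)$ and $1/(n^2\pmin)\leq m^{-2}$. This proves \eqref{eq:main2}. \qed

\appendix

\section{Proof of Proposition \ref{prop:lower}}

We keep the notation $Z,W,G,\V,\cL,\cA$ from Section \ref{sec:proofs} and write $g_k$ for the density of $\chi^2_k$. By Stirling's formula, $g_d$ and $g_{d+2}$ are at least $c/\sqrt r$ on $[d,d+\sqrt d]$.

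\medskip\noindent{\bfseries\itshape Proof of (a).} Here $\ct_\phi=|Z|^2+K\sum_jZ_j^4/(np_j)$. We claim that the last sum is at least $|Z|^4/(4rm)$. If $p_r<1/2$, then $n<2rm$, and the sum is at least $|Z|^4/n$ by the Cauchy--Schwarz inequality. If $p_r\geq1/2$, then $Z\in\V$ implies $\sum_{j<r}Z_j^2\geq|Z|^2/2$, and we apply the same inequality to the first $r-1$ cells.

Thus $\ct_\phi\leq d+Kd^2/(4rm)$ implies $|Z|^2\leq d$. Since $|Z|^2$ is the weighted Pearson statistic,
\[
\rho_\phi(\theta)\geq\p\Big(d<\chi_d^2\leq d+\frac{Kd^2}{4rm}\Big)-\rho_{\phi_1}(\theta).
\]
The probability is at least $c\min\{1,K\sqrt r/m\}$. It remains to apply \eqref{eq:main1} with $K=0$. \qed

\medskip
For the other two parts, put
\[
\kappa_k=\sum_i\theta_i^k,\qquad P_3(z)=\sum_j\frac{z_j^3}{\sqrt{p_j}},\qquad P_4(z)=\sum_j\frac{z_j^4}{p_j},\qquad S_0=S-r^2-2r+2 .
\]

\begin{Lem}\label{lem:exp}
Fix $p$ and a function $\phi$ satisfying \eqref{eq:fourth}. Along any deterministic sequence of unit vectors with $\kappa_4\to0$ and $\kappa_3^2=o(\kappa_4)$, we have $2\rho_\phi(\theta)\geq\sup|\Psi_n|-o(\kappa_4)$, where
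\[
\Psi_n=\frac{3b(S-2r+1)}n\,g_{d+4}-\frac{\kappa_4S_0}2\,g_{d+4}'-\frac{a^2\,\E P_3(G)^2}{2n}\,g_{d+6}' .
\]
\end{Lem}

\begin{proof}
Constants in this proof may depend on $p$, $\phi$ and the test functions. Note that $\kappa_4\geq1/n$. Let $H\in C_c^\infty(\R)$. By Hoeffding's inequality, $Z$ is uniformly sub-Gaussian, so $\p(|Z|>\log n)=o(1/n)$. By \eqref{eq:fourth} and Taylor's formula,
\begin{equation}\label{eq:tay}
\E H(\ct_\phi)=\E\Big[H+\frac a{\sqrt n}H'P_3+\frac bnH'P_4+\frac{a^2}{2n}H''P_3^2\Big]+o(1/n).
\end{equation}
On the right, $H$ and its derivatives are evaluated at $|Z|^2$, and $P_3,P_4$ at $Z$.

For $g\in C_c^\infty(\V)$, we have
\[
\E g(Z)=\E g(G)+\frac{\kappa_3}6\E\cA g(G)+\frac{\kappa_4}{24}\E\big(\E\partial_W^4-3\cL^2\big)g(G)+o(\kappa_4).
\]
This follows by Fourier inversion. For frequencies $|t|\leq\kappa_4^{-1/100}$, the cumulant expansion of the characteristic function of $Z$ has error $O\big((\kappa_3^2+\kappa_4^{5/4})(1+|t|)^{10}\big)$. Larger frequencies are negligible because $\hat g$ decays rapidly.

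We apply this to each term of \eqref{eq:tay}. For $g(z)=H(|z|^2)$, the expectation $\E\cA g(G)$ vanishes, and
\[
\E\partial_w^4g(G)=12|w|^4\,\E H''(\chi^2_{d+4}),\qquad\E\cL^2g(G)=4d(d+2)\,\E H''(\chi^2_{d+4}).
\]
It is enough to check these identities for $H(x)=e^{itx}$, where they are direct Gaussian computations. Also $\E|W|^4-d(d+2)=S_0$. The second term of \eqref{eq:tay} is odd, so it contributes $O((|\kappa_3|+\kappa_4)/\sqrt n)=o(\kappa_4)$. For the last two terms, we use $\E[F(|G|^2)P(G)]=\E P(G)\,\E F(\chi^2_{d+k})$, valid when $P$ is homogeneous of degree $k$, and $\E P_4(G)=3(S-2r+1)$. Altogether,
\[
\E H(\ct_\phi)-\E H(\chi_d^2)=\int H'\Psi_n+o(\kappa_4).
\]
The left side is at most $\rho_\phi(\theta)\int|H'|$ in absolute value. The functions $\Psi_n/\kappa_4$ lie in a bounded subset of a fixed finite-dimensional space of continuous functions that vanish on $(-\infty,0]$. Pass to convergent subsequences, and let $H'$ approximate $\pm(\delta_x-\delta_{-1})$. This proves the lemma.
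\end{proof}

\noindent{\bfseries\itshape Proof of (b).} We have $g_{k+2}'=(g_k-g_{k+2})/2$ and $g_{k+2}(x)=xg_k(x)/k$. Hence $\Psi_n$ is $g_{d+2}$ times a polynomial of degree at most two in $(x-d)/\sqrt d$. Restricting to $[d,d+\sqrt d]$ shows that the coefficients of this polynomial are at most $C\sqrt r\sup|\Psi_n|$. Therefore
\[
\sqrt r\,\sup|\Psi_n|\gtrsim\int|\Psi_n|\geq\Big|\int\Psi_n\Big|=\frac{3|b|(S-2r+1)}n\geq\frac{3|b|S}{4n}.
\]
For uniform $\theta$, we have $n\kappa_4\to3$ and $n^{3/4}\kappa_3\to0$ in probability. Lemma \ref{lem:exp} now gives (b). \qed

\medskip\noindent{\bfseries\itshape Proof of (c).} For $p=p^*$ and $\pmin\leq1/(4r)$,
\[
S_0\geq(r-1)\big(\pmin^{-1}-r-3\big)\gtrsim r/\pmin .
\]
Also $\sup|g_{d+4}'|\gtrsim1/r$, since $g_{d+4}$ rises from $0$ to a height of order $r^{-1/2}$ within a distance $C\sqrt r$ of its mode, up to an arbitrarily small fraction of that height. Hence $\sup|\Psi_n|\gtrsim\kappa_4/\pmin$ for large $n$, provided that $a=b=0$ or $n\kappa_4\to\infty$. The first case gives the claim about Pearson's statistic.

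For the other claim, let $\ell=\log(1/\delta_n)$, and consider the event
\[
\sqrt\ell\leq\gamma_1\leq\sqrt\ell+1,\qquad\Big|\sum_{i\geq2}\gamma_i^2-n\Big|+\Big|\sum_{i\geq2}\gamma_i^3\Big|\leq n^{2/3},\qquad\sum_{i\geq2}\gamma_i^4\leq4n .
\]
Its probability is at least $c\exp\{-(\sqrt\ell+1)^2/2\}$, which exceeds $\delta_n$ for large $n$. On this event, $\kappa_4\sim\ell^2/n^2$, so that $\kappa_4\to0$ and $n\kappa_4\to\infty$. Moreover, $\kappa_3^2\lesssim(\ell^3+n^{4/3})/n^3=o(\kappa_4)$. Lemma \ref{lem:exp} completes the proof. \qed

\section{Proof of Proposition \ref{prop:power}}

For the weights \eqref{eq:weights}, we have $\|\theta\|_\infty\to0$ and $n^{-1/2}\sum_i\theta_i\to(1-s_*^2)^{1/2}$ in probability. Given $\theta$, the vector $Z$ has mean $n^{-1/2}\big(\sum_i\theta_i\big)\mu$, where $\mu_j=h_j/\sqrt{p_j}$ and $\mu\in\V$. Its covariance converges to that of $G$. By Lindeberg's theorem, $Z$ converges in law to $G+(1-s_*^2)^{1/2}\mu$. Assumption \ref{as:phi} implies that $\ct_\phi-|Z|^2\to0$ in probability, and the claim follows. \qed

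\end{document}
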